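\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title[Derivatives of RIFs]{Pointwise comparison and critical indices for derivatives of rational inner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

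\begin{abstract}
We compare the partial derivatives of a rational inner function $\phi$ on the polydisk $\D^d$ by means of an identity on unimodular level sets. We show that the functions $1+|\frac{\partial\phi}{\partial z_j}|$ are pointwise comparable on $\T^d$ exactly when the singular set contains no coordinate circle. This strengthens the two-variable equal integrability theorem of Bickel, Pascoe, and Sola and extends it to every dimension and to derivatives of every order. For $d\geq3$ we then classify, with no assumption on the singular set, the possible critical integrability indices of $\nabla\phi$ together with the variables that attain them: a number $\p$ occurs, attained by exactly $m$ variables, if and only if $\p$ is rational and $1<\p\leq\frac{m+1}{2}$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and overview}
\subsection{Introduction}
A finite Blaschke product is analytic across the unit circle, and the size of its derivative there is governed by the distance from its zeros to the circle. In several variables, the numerator and denominator of a rational function can vanish together at a boundary point without sharing a factor, and the derivatives may then blow up. One would like to know which rates of blow-up are possible, and whether the rate depends on the variable.

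We study these questions on the unit polydisk $\D^d$, $d\geq2$. A \emph{rational inner function} (RIF) is a rational function $\phi$ that is holomorphic on $\D^d$ and unimodular almost everywhere on the torus $\T^d$. We write $\phi=q/p$ in lowest terms and call
\[S=\{\zeta\in\T^d\colon p(\zeta)=0\}\]
its \emph{singular set}. We say that $\phi$ is \emph{singular} if $S\neq\emptyset$. With $\partial_j=\partial/\partial z_j$, set
\[\p_j=\sup\{\p\colon\partial_j\phi\in L^\p(\T^d)\},\qquad \p^*=\min_j\p_j,\qquad I(\phi)=\{j\colon\p_j=\p^*\}.\]
We call $\p^*$ the \emph{critical index} of $\phi$ and $I(\phi)$ its set of \emph{extremal variables}.

For $d=2$, Bickel, Pascoe, and Sola expressed $\p_j$ in terms of a contact order \cite{BPS18}. They then used level curves to prove that the two contact orders agree \cite[Theorem 4.1 and Corollary 4.3]{BPS20}. Thus $\partial_1\phi$ and $\partial_2\phi$ lie in the same $L^\p$ spaces, and for singular $\phi$ we have $\p_1=\p_2=1+1/K$ with $K$ even. The two-variable theory was developed further in \cite{BKPS}, which settles the conjecture made in \cite{BPS20}, and in \cite{Kne}. These papers rely on Puiseux series.

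Much less is known for $d\geq3$. In \cite{BPS22} it is shown that level sets need not be smooth and that equal integrability can fail: there is an RIF with $\p_1=\p_2=\frac32$ and $\p_3=\infty$. That paper also finds the index $\frac{d+1}2$ for the denominator $d-z_1-\dots-z_d$, and proves upper bounds on $\p_3$ for certain three-variable RIFs of degree one in $z_3$. Further examples and integrability results for RIFs of degree one in the last variable are due to Sola \cite{Sol} and Krajina \cite{Kra}; see also \cite{BKPS2}.

In this paper we treat RIFs of arbitrary degree in any number of variables. We replace equal integrability by a pointwise inequality, determine exactly when that inequality holds, and find all possible pairs $(\p^*,I(\phi))$.

\subsection{Overview}
Our first result can be seen in the example
\begin{equation}\label{eq:psi}
\psi(z_1,z_2)=\frac{2z_1z_2-z_1-z_2}{2-z_1-z_2},
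\end{equation}
which has a single singularity, at $(1,1)$, and critical index $\frac32$ \cite{BPS18}. On $\T^2$,
\[|\partial_1\psi|=\frac{2|1-\zeta_2|^2}{|2-\zeta_1-\zeta_2|^2}\qquad\text{and}\qquad|\partial_2\psi|=\frac{2|1-\zeta_1|^2}{|2-\zeta_1-\zeta_2|^2}.\]
These functions have different zeros, but they are large at the same points: in fact $|\partial_2\psi|\leq3(1+|\partial_1\psi|)$.

To state the general result, let $J\subseteq\{1,\dots,d\}$ and $\tau\in\T^d$. The \emph{$J$-torus} through $\tau$ is
\[\T_J(\tau)=\{\zeta\in\T^d\colon\zeta_k=\tau_k\text{ for all }k\notin J\}.\]
When $|J|=1$ we call it a \emph{coordinate circle}.

\begin{theorem*}[\ref{thm:identity} and \ref{thm:compare}]
Let $\phi$ be an RIF and let $J$ be a nonempty proper subset of $\{1,\dots,d\}$. For $k\notin J$ there is an explicit function $E_{J,k}$ such that
\[|\partial_k\phi|\leq E_{J,k}\Big(1+\sum_{j\in J}|\partial_j\phi|\Big)\qquad\text{on }\T^d\setminus S.\]
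All the $E_{J,k}$ can be replaced by a constant if and only if $S$ contains no $J$-torus.
\end{theorem*}

The set $S$ never contains a $J$-torus with $|J|=d-1$. So for every RIF, any $d-1$ of the partial derivatives control the remaining one pointwise. For $d=2$ this gives
\[1+|\partial_1\phi|\approx1+|\partial_2\phi|,\]
which contains the equal integrability theorem of \cite{BPS20}. In any dimension, all partial derivatives are comparable in this sense near an isolated singularity. The comparison also determines the integrability of higher derivatives.

\begin{theorem*}[\ref{thm:higher}]
Suppose $S$ is nonempty and contains no coordinate circle. Then for every multi-index $\alpha\neq0$ and every $0<\p<\infty$,
\[\partial^\alpha\phi\in L^\p(\T^d)\iff\p|\alpha|<\p^*.\]
\end{theorem*}

The closest earlier result we know of is due to Beslikas, Krajina, and Torkinejad Ziarati \cite{BKT}. Using Taylor coefficients, they show that membership of a two-variable RIF in a Dirichlet-type space depends only on the total order of differentiation. See also \cite{Ber}.

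\subsection{Refined results in three and more variables}
The next theorem makes no assumption on the singular set.

\begin{theorem*}[\ref{thm:class}]
Let $d\geq3$, let $I\subseteq\{1,\dots,d\}$, and let $\p\in\R$. There is a singular RIF on $\D^d$ with $\p^*=\p$ and $I(\phi)=I$ if and only if
\[\p\in\mathbb{Q}\qquad\text{and}\qquad1<\p\leq\frac{|I|+1}{2}.\]
When $|I|=d$, the RIF can be chosen to have exactly one singular point.
\end{theorem*}

In particular, at least two variables are always extremal. This is the form in which the equality $\p_1=\p_2$ survives in higher dimensions. The arithmetic restriction $\p^*=1+1/K$, on the other hand, disappears: for $d\geq3$, the critical indices of isolated singularities fill out $\mathbb{Q}\cap(1,\frac{d+1}2]$. The theorem concerns the smallest index and the variables attaining it. We do not determine the possible values of the larger indices $\p_j$, $j\notin I(\phi)$.

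The upper bound comes from the following estimate.

\begin{theorem*}[\ref{thm:dim}]
If $S$ contains a smooth submanifold of dimension $m\geq0$, then $\p^*\leq\frac{d+1-m}2$.
\end{theorem*}

For $d=3$ and $m=1$ this gives $\p^*\leq\frac32$ for every RIF with a curve of singularities. The bound obtained in \cite{BPS22}, for a subclass of such RIFs, is an unspecified number less than $2$.

\subsection{Structure of the paper}
Section \ref{sec:prelim} collects facts about one-variable slices. In Section \ref{sec:compare} we prove the level set identity and the pointwise comparison. Section \ref{sec:dim} contains the upper bounds on $\p^*$, and Section \ref{sec:higher} treats higher derivatives. In Section \ref{sec:construct} we construct RIFs whose zeros approach the torus at a prescribed rate, and complete the classification. Section \ref{sec:examples} gives examples.

\section{Slices near singularities}\label{sec:prelim}
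\subsection{Preliminaries}
We write $\mu$ for normalized Lebesgue measure on any torus and $\Z_p$ for the zero set of $p$ in $\C^d$. Constants implicit in $\lesssim$ and $\approx$ may depend on $\phi$ and on fixed exponents.

Let $\phi=q/p$ be an RIF in lowest terms. By the theorem of Rudin and Stout \cite[Theorem 5.2.5]{Rud}, $p$ has no zeros in $\D^d$ and
\begin{equation}\label{eq:RS}
q(z)=\kappa z^n\,\overline{p(1/\bar z_1,\dots,1/\bar z_d)},
\end{equation}
where $|\kappa|=1$ and each $n_j$ is at least the degree of $p$ in $z_j$. Conversely, every such quotient is an RIF. Note that $q$ also vanishes on $S$.

On $\T^d\setminus S$, put
\[D_j=|\partial_j\phi|,\qquad D_J=\sum_{j\in J}D_j,\qquad D=\sum_{j=1}^dD_j.\]
There $\phi=\kappa\zeta^n\bar p/p$, so $\zeta_k\partial_k\phi/\phi=n_k-2\Re(\zeta_k\partial_kp/p)$. This number is the radial derivative of $|\phi|$ in the $k$th variable, and hence is nonnegative. Thus
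\begin{equation}\label{eq:Dk}
D_k=\frac{\zeta_k\partial_k\phi}{\phi}=n_k-2\Re\frac{\zeta_k\partial_kp}{p}.
\end{equation}

If $B$ is a nonconstant finite Blaschke product with zeros $a_i$, then for $u\in\T$ and $s\geq1$,
\begin{equation}\label{eq:blaschke}
|B'(u)|=\sum_i\frac{1-|a_i|^2}{|u-a_i|^2}\qquad\text{and}\qquad\int_\T|B'|^s\,d\mu\approx\Big(\min_i(1-|a_i|)\Big)^{1-s}.
\end{equation}
The constants depend only on $s$ and the degree; see \cite[Section 2.1]{BPS22}.

\subsection{Circles and tori}
For nonempty $J$, write $z=(z_J,z_{J^c})$ and let $p_J(z_{J^c})=p(0,z_{J^c})$. The \emph{$J$-orbit} of $\zeta\in\T^d$ is the circle $\{(u\zeta_J,\zeta_{J^c})\colon u\in\T\}$. When $J=\{1,\dots,d\}$ we call it the \emph{diagonal orbit}.

\begin{lemma}\label{lem:slices}
Let $J$ be nonempty.
\begin{itemize}
\item[A.] For $\tau\in\T^d$, the polynomial $p(\cdot,\tau_{J^c})$ either vanishes identically or has no zeros in $\D^J$. Hence $\T_J(\tau)\subseteq S$ if and only if $p_J(\tau_{J^c})=0$.
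\item[B.] For almost every $\zeta\in\T^d$, the $J$-orbit of $\zeta$ misses $S$.
\item[C.] The set $S$ contains no $J$-torus with $|J|=d-1$.
\end{itemize}
\end{lemma}

\begin{proof}
For A, apply Hurwitz's theorem to $p(\cdot,r\tau_{J^c})$ as $r\nearrow1$.

For B, fix $j\in J$ and substitute $z_j=u$, $z_i=uy_i$ for $i\in J\setminus\{j\}$, and $z_i=y_i$ for $i\notin J$. This is an automorphism of the ring of Laurent polynomials, so $p$ and $q$ remain coprime in that ring. By Gauss's lemma, the ideal they generate contains a nonzero Laurent polynomial in $y$ alone. It vanishes at every $y\in\T^{d-1}$ whose orbit meets $S$, so such $y$ form a null set.

For C, a $J$-torus with $J^c=\{k\}$ meets every $\{k\}$-orbit, so B applies.
\end{proof}

Suppose the $J$-orbit of $\zeta$ misses $S$. By part A, all roots $r$ of $u\mapsto p(u\zeta_J,\zeta_{J^c})$ satisfy $|r|>1$. By \eqref{eq:RS}, $B(u)=\phi(u\zeta_J,\zeta_{J^c})$ is then a finite Blaschke product, possibly constant, of degree at most $|n|$. Its nonzero zeros are the points $1/\bar r$. By \eqref{eq:Dk} and \eqref{eq:blaschke}, for each root $r$ and each $u\in\T$,
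\begin{equation}\label{eq:slice}
D_J(u\zeta_J,\zeta_{J^c})=|B'(u)|\geq\frac{|r|^2-1}{|u-r|^2}.
\end{equation}
In particular, the mean of $D_J$ over the orbit is at most $|n|$.

\subsection{Critical indices}
\begin{lemma}\label{lem:rational}
Each $\p_j$ is either infinite or a rational number greater than $1$. If $\p_j$ is finite, then $D_j\notin L^{\p_j}(\T^d)$.
\end{lemma}

\begin{proof}
We may assume $D_j\not\equiv0$. By \eqref{eq:Dk}, $D_j=f/g$ with $f$ and $g=|p|^2$ real-analytic on $\T^d$. We use resolution of singularities \cite{Hir,BM}. It provides a compact real-analytic manifold $X$ and an analytic map $\pi\colon X\to\T^d$ that is a diffeomorphism outside null sets, with the following property. Near each point of $X$, in suitable coordinates, $f\circ\pi$, $g\circ\pi$, and the Jacobian of $\pi$ are monomials times nonvanishing functions.

It follows that $D_j\in L^\p$ if and only if finitely many inequalities $a_i\p<b_i$ hold, where the $a_i$ and $b_i>0$ are integers. Finally, $D_j\in L^1$ because its means over almost all $\{j\}$-orbits are at most $|n|$.
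\end{proof}

\section{Comparable partial derivatives}\label{sec:compare}
\subsection{A level set identity}
Let $J$ be a nonempty proper subset of $\{1,\dots,d\}$ and let $k\notin J$. Define
\[E_{J,k}(\zeta)=n_k-2\Re\frac{\zeta_k\,\partial_kp_J(\zeta_{J^c})}{p_J(\zeta_{J^c})}.\]
By Lemma \ref{lem:slices}A, this function is continuous near every $\tau$ with $\T_J(\tau)\not\subseteq S$. In particular, it is continuous on $\T^d\setminus S$.

We will sum $D_k/(1+D_J)$ over a unimodular level set of the slice $u\,\phi(u\zeta_J,\zeta_{J^c})$. The underlying one-variable fact is a quadrature formula of the kind introduced by Clark \cite{Cla}. A related formula is used in the study of two-variable integrability in \cite{Kne}.

\begin{theorem}\label{thm:identity}
Suppose the $J$-orbit of $\zeta$ misses $S$, and let $\Theta(u)=u\,\phi(u\zeta_J,\zeta_{J^c})$. Then for every $\lambda\in\T$,
\begin{equation}\label{eq:identity}
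\sum_{\Theta(u)=\lambda}\frac{D_k}{1+D_J}(u\zeta_J,\zeta_{J^c})=\int_\T D_k(u\zeta_J,\zeta_{J^c})\,d\mu(u)=E_{J,k}(\zeta).
\end{equation}
Consequently,
\begin{equation}\label{eq:pointwise}
D_k\leq E_{J,k}\,(1+D_J)\qquad\text{on }\T^d\setminus S.
\end{equation}
\end{theorem}

\begin{proof}
Set $B(u)=\phi(u\zeta_J,\zeta_{J^c})$ and $H(u)=\zeta_k(\partial_k\phi)(u\zeta_J,\zeta_{J^c})$. Since $p(u\zeta_J,\zeta_{J^c})\neq0$ for $|u|\leq1$, both functions are holomorphic near $\overline\D$. By \eqref{eq:Dk}, the function $w(u)=D_k(u\zeta_J,\zeta_{J^c})$ equals $H/B$ on $\T$. Also $\Theta=uB$ is a nonconstant finite Blaschke product, and $|\Theta'|=1+D_J$ along the orbit by \eqref{eq:slice}. So the left side of \eqref{eq:identity} is the continuous real function
\[F(\lambda)=\sum_{\Theta(u)=\lambda}\frac{w(u)}{|\Theta'(u)|}.\]
For each integer $m\geq1$, the change of variables $\lambda=\Theta(u)$ gives
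\[\int_\T\lambda^mF(\lambda)\,d\mu(\lambda)=\int_\T\Theta^mw\,d\mu=\int_\T u^mB^{m-1}H\,d\mu=0.\]
As $F$ is real, it is constant, and the same change of variables shows that its value is $\int w\,d\mu$. The second equality in \eqref{eq:identity} follows from \eqref{eq:Dk} and the mean value property of the holomorphic function $u\mapsto(\zeta_k\partial_kp/p)(u\zeta_J,\zeta_{J^c})$.

Now take $\lambda=\phi(\zeta)$ and keep only the term $u=1$. This proves \eqref{eq:pointwise} almost everywhere, by Lemma \ref{lem:slices}B. Continuity extends it to $\T^d\setminus S$.
\end{proof}

\subsection{Equal integrability}
\begin{theorem}\label{thm:compare}
Let $J$ be a nonempty proper subset of $\{1,\dots,d\}$.
\begin{itemize}
\item[A.] If $\T_J(\tau)\not\subseteq S$, then $D\lesssim1+D_J$ near $\tau$.
\item[B.] We have $D\lesssim1+D_J$ on all of $\T^d\setminus S$ if and only if $S$ contains no $J$-torus.
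\end{itemize}
\end{theorem}

\begin{proof}
Part A follows from \eqref{eq:pointwise}, because each $E_{J,k}$ is bounded near $\tau$. Compactness then gives the ``if'' statement in B.

Conversely, suppose $D\lesssim1+D_J$ on $\T^d\setminus S$. Average over $J$-orbits and use \eqref{eq:identity}. This shows that $E=\sum_{k\notin J}E_{J,k}$ is bounded almost everywhere, and hence on $\T^d\setminus S$.

Assume that $\T_J(\tau)\subseteq S$, so that $p_J(\tau_{J^c})=0$. Let $\zeta$ be a point whose diagonal orbit misses $S$. The polynomial $g(u)=p_J(u\zeta_{J^c})$ has degree at most $\sum_{k\notin J}n_k$, and by Lemma \ref{lem:slices}A its roots $r$ satisfy $|r|>1$. For $u\in\T$,
\[E(u\zeta)=\sum_{k\notin J}n_k-2\Re\frac{ug'(u)}{g(u)}\geq\sum_r\Big(1-2\Re\frac{u}{u-r}\Big)=\sum_r\frac{|r|^2-1}{|u-r|^2}.\]
Now let $\zeta\to\tau$ through such points. The limit of $g$ vanishes at $1$ and equals $p(0)\neq0$ at $0$, so some root $r$ tends to $1$. Taking $u=r/|r|$ shows that $E$ is unbounded, a contradiction.
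\end{proof}

Applying the theorem with $|J|=d-1$ and with $|J|=1$ gives the following.

\begin{corollary}\label{cor:equal}
Every RIF satisfies $D_k\lesssim1+\sum_{j\neq k}D_j$ for each $k$. Moreover,
\begin{equation}\label{eq:equal}
1+D_1\approx1+D_2\approx\dots\approx1+D_d
\end{equation}
on $\T^d\setminus S$ if and only if $S$ contains no coordinate circle. If no coordinate circle through $\tau$ lies in $S$, then \eqref{eq:equal} holds near $\tau$. In that case $\partial_1\phi,\dots,\partial_d\phi$ belong to the same $L^\p$ spaces on every small neighborhood of $\tau$.
\end{corollary}

\section{Critical index vs dimension}\label{sec:dim}
\begin{theorem}\label{thm:dim}
If $S$ contains a nonempty smooth submanifold $M$ of dimension $m\geq0$, then $\p^*\leq\frac{d+1-m}{2}$.
\end{theorem}

\begin{proof}
Use the coordinates $\zeta=(uy,u)$, with $y\in\T^{d-1}$ and $u\in\T$, and put $P(y,u)=p(uy,u)$. The polynomial $P(y,\cdot)$ has no zeros in $\D$, so it is never identically zero. Choose $(y_0,u_0)\in M$ at which the multiplicity of $u$ as a root of $P(y,\cdot)$ is smallest, and call this multiplicity $\nu\geq1$.

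Let $\Delta$ be a small disk about $u_0$ whose closure contains no other root of $P(y_0,\cdot)$. For $y$ near $y_0$, the polynomial $P(y,\cdot)$ has exactly $\nu$ roots $r_1,\dots,r_\nu$ in $\Delta$, and their elementary symmetric functions are smooth in $y$. Hence
\[g(y)=\log|r_1\cdots r_\nu|\]
is smooth. It is nonnegative, because each $|r_i|\geq1$.

If $(y,u)\in M$ is near $(y_0,u_0)$, the minimality of $\nu$ forces $r_1=\dots=r_\nu=u$. So $g(y)=0$, and $u$ agrees with the smooth function $\frac1\nu\sum r_i$ of $y$. Therefore a small piece of $M$ projects diffeomorphically onto an $m$-dimensional submanifold $M'\subseteq\T^{d-1}$ on which $g=0$. By Lemma \ref{lem:slices}B, $M'$ is a null set, so $m\leq d-2$.

Since $g\geq0$, its gradient vanishes on $M'$. Thus, near $y_0$,
\[|r_1|-1\lesssim g(y)\lesssim\dist(y,M')^2.\]
By \eqref{eq:blaschke} and \eqref{eq:slice}, for $s>1$ and almost every $y$ near $y_0$,
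\[\int_\T D(uy,u)^s\,d\mu(u)\gtrsim(|r_1|-1)^{1-s}\gtrsim\dist(y,M')^{2-2s}.\]
The right side is not integrable near $y_0$ when $2s-2\geq d-1-m$.
\end{proof}

\begin{corollary}\label{cor:necessary}
If $\phi$ is singular, then $\p^*$ is rational and $1<\p^*\leq\frac{|I(\phi)|+1}{2}$. In particular, $|I(\phi)|\geq2$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:dim} with $m=0$ gives $\p^*\leq\frac{d+1}2$. By Lemma \ref{lem:rational}, $\p^*$ is then rational and greater than $1$. Let $J$ be the complement of $I(\phi)$. If $J$ is empty, we are done. Otherwise $D_J\in L^s$ for some $s>\p^*$, while $D\notin L^s$. By Theorem \ref{thm:compare}B, $S$ contains a $J$-torus. Now apply Theorem \ref{thm:dim} with $m=d-|I(\phi)|$.
\end{proof}

\section{Derivatives of higher order}\label{sec:higher}
\begin{theorem}\label{thm:higher}
Suppose $S$ is nonempty and contains no coordinate circle. For every multi-index $\alpha\neq0$ and every $0<\p<\infty$, we have $\partial^\alpha\phi\in L^\p(\T^d)$ if and only if $\p|\alpha|<\p^*$.
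\end{theorem}

\subsection{Distance to the zero set}
Let $\B(a,t)$ denote a ball in $\C^d$, and put $\rho(\zeta)=\dist(\zeta,\Z_p)$ for $\zeta\in\T^d$. We use two facts about a polynomial $f$, with constants depending only on $d$, the degree, and $L$.
\begin{itemize}
\item[(P1)] If $f$ has no zeros in $\B(a,t)$, then $|f|\approx|f(a)|$ on the closure of $\B(a,t/2)$.
\item[(P2)] We have $\sup_{\B(a,Lt)}|f|\lesssim\sup_{\B(a,t)}|f|$.
\end{itemize}
The first follows by factoring $f$ on complex lines through $a$. The second is the equivalence of norms on a finite-dimensional space.

\begin{lemma}\label{lem:rho}
Let $\phi$ be singular. There are constants $c_0,\epsilon_0>0$ such that the following hold.
\begin{itemize}
\item[A.] For $\zeta\in\T^d\setminus S$, we have $|q|\lesssim|p|\approx|p(\zeta)|$ on $\B(\zeta,c_0\rho(\zeta))$. Hence $|\partial^\alpha\phi|\lesssim\rho^{-|\alpha|}$ on $\T^d\setminus S$.
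\item[B.] If $1<s<\p^*$, then $\int\rho^{-s}\,d\mu<\infty$.
\item[C.] If $s\geq\p^*$, then $\int_{\mathcal G}\rho^{-s}\,d\mu=\infty$, where $\mathcal G=\{\zeta\in\T^d\setminus S\colon D(\zeta)\geq\epsilon_0/\rho(\zeta)\}$.
\end{itemize}
\end{lemma}

\begin{proof}
For small $c_0$, the map $z\mapsto(1/\bar z_1,\dots,1/\bar z_d)$ sends $\B(\zeta,c_0\rho(\zeta))$ into $\B(\zeta,\rho(\zeta)/2)$. Part A thus follows from (P1), \eqref{eq:RS}, and Cauchy's estimates.

Let $\eta\in\T^d$ be a point whose diagonal orbit misses $S$, and let $r_i$ be the roots of $u\mapsto p(u\eta)$. Put
\[h(u)=\min\big(1,\min_i|u-r_i|\big)\qquad\text{and}\qquad\gamma=\min\big(1,\min_i(|r_i|-1)\big).\]
We claim that $\rho(u\eta)\gtrsim h(u)$ for $u\in\T$. Set $\zeta=u\eta$, $t=h(u)/2$, and $a=(1-t)\zeta$. By (P1) in one variable, $|p(a)|\approx|p(\zeta)|$. The ball $\B(a,t)$ lies in $\D^d$, where $p$ has no zeros. So (P1) and (P2) give $|p|\lesssim|p(\zeta)|$ on $\B(\zeta,t)$. By Cauchy's estimates, $p$ has no zeros in a ball about $\zeta$ of radius comparable to $t$. This proves the claim.

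For $s>1$, the claim together with \eqref{eq:blaschke} and \eqref{eq:slice} gives
\[\int_\T\rho(u\eta)^{-s}\,d\mu(u)\lesssim\gamma^{1-s}\approx1+\int_\T D(u\eta)^s\,d\mu(u).\]
Integrating in $\eta$ proves B. It also shows, by Lemma \ref{lem:rational}, that $\int\gamma^{1-s}\,d\mu(\eta)=\infty$ when $s\geq\p^*$.

If $\gamma<1$, choose a root $r$ with $|r|=1+\gamma$. The arc $\{u\in\T\colon|u-r|\leq2\gamma\}$ has length comparable to $\gamma$. On it, $D(u\eta)\geq1/(2\gamma)$ by \eqref{eq:slice}, and $\rho(u\eta)\gtrsim\gamma$ by the claim. So these points $u\eta$ lie in $\mathcal G$ for a fixed small $\epsilon_0$. By A, $1/\rho\gtrsim D$, so the integral of $\rho^{-s}$ over the arc is $\gtrsim\gamma^{1-s}$. Integrating in $\eta$ proves C.
\end{proof}

\subsection{Proof of Theorem \ref{thm:higher}}
Let $s=\p|\alpha|$. If $s<\p^*$, then $\partial^\alpha\phi\in L^\p$ by parts A and B of Lemma \ref{lem:rho}.

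Suppose $s\geq\p^*$, and put $U_\zeta=\T^d\cap\B(\zeta,\rho(\zeta)/2)$. We claim that there is a $\rho_0>0$ with
\begin{equation}\label{eq:claim}
\rho(\zeta)^{-d}\int_{U_\zeta}|\partial^\alpha\phi|^\p\,d\mu\gtrsim\rho(\zeta)^{-s}\qquad\text{for }\zeta\in\mathcal G\text{ with }\rho(\zeta)<\rho_0.
\end{equation}
If $\eta\in U_\zeta$, then $\rho(\zeta)\approx\rho(\eta)$ and $|\zeta-\eta|\leq\rho(\eta)$. So by Fubini's theorem, the integral in $\zeta$ of the left side of \eqref{eq:claim} is $\lesssim\int|\partial^\alpha\phi|^\p\,d\mu$. By Lemma \ref{lem:rho}C, the claim therefore implies $\partial^\alpha\phi\notin L^\p$.

If the claim fails, there are $\zeta_\nu\in\mathcal G$ with $\rho_\nu=\rho(\zeta_\nu)\to0$ and
\begin{equation}\label{eq:fail}
\rho_\nu^{s-d}\int_{U_{\zeta_\nu}}|\partial^\alpha\phi|^\p\,d\mu\to0.
\end{equation}
With products taken coordinatewise, consider the polynomials in $v\in\C^d$ given by
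\[\frac{p(\zeta_\nu(1+i\rho_\nu v))}{p(\zeta_\nu)}\qquad\text{and}\qquad\frac{q(\zeta_\nu(1+i\rho_\nu v))}{p(\zeta_\nu)}.\]
They have bounded degree and, by Lemma \ref{lem:rho}A, are uniformly bounded near $0$. Along a subsequence they converge to polynomials $P$ and $Q$, with $P(0)=1$. Put $f=Q/P$. Since $(e^{i\rho_\nu w}-1)/(i\rho_\nu)\to w$, for every multi-index $\gamma$ we have
\[\rho_\nu^{|\gamma|}\,\big|\partial^\gamma\phi(\zeta_\nu e^{i\rho_\nu w})\big|\to|\partial^\gamma f(w)|\qquad\text{locally uniformly on }\R^d\setminus\Z_P.\]
This has three consequences.
\begin{itemize}
\item Since $\zeta_\nu\in\mathcal G$, we have $\nabla f(0)\neq0$.
\item By \eqref{eq:fail}, $\partial^\alpha f$ vanishes near $0$ in $\R^d$, and so vanishes identically.
\item On $\R^d\setminus\Z_P$ we have $|f|=1$ and, by \eqref{eq:equal}, $|\partial_1f|\approx\dots\approx|\partial_df|$.
\end{itemize}

Fix $j$ and expand $f$ at $w_j=\infty$. As $|f|=1$ at real points, the expansion has the form $f=f_0+f_1/w_j+\cdots$, with coefficients rational in the other variables. Fix generic real values of those variables and let $w_j\to\infty$ in $\R$. Then $\partial_jf\to0$, and $\partial_kf\to\partial_kf_0$ for $k\neq j$. The comparability of the partial derivatives forces $f_0$ to be constant.

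Thus, for $\gamma\neq0$, the expansion of $\partial^\gamma f$ contains only negative powers of $w_j$. Hence $\partial_j\partial^\gamma f\equiv0$ implies $\partial^\gamma f\equiv0$. This holds for every $j$. Starting from $\partial^\alpha f\equiv0$ and removing one derivative at a time, we find that some first derivative of $f$ vanishes identically. By comparability they all do, which contradicts $\nabla f(0)\neq0$. \qed

\section{Constructions of rational inner functions}\label{sec:construct}
\subsection{Prescribing the distance to the torus}
By \eqref{eq:blaschke}, integrability is governed by the distance from the zeros of the slices of $\phi$ to the circle. The next lemma lets us prescribe this distance using a bounded rational function, which may be discontinuous at the singularity. We write $\one=(1,\dots,1)$.

\begin{lemma}\label{lem:construct}
Let $\beta$ and $W$ be nonnegative trigonometric polynomials on $\T^N$ that vanish at $\one$ and nowhere else. Suppose $R=W/\beta^A$ is bounded for some integer $A\geq1$, and put $\delta=\min(\beta,R)$. Then there is an RIF $\phi$ on $\D^{N+1}$ with $S=\{\one\}$ such that, for each $s\geq1$,
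\begin{equation}\label{eq:construct}
\int_\T|\partial_{N+1}\phi(\zeta,u)|^s\,d\mu(u)\approx\delta(\zeta)^{1-s}\qquad\text{for }\zeta\in\T^N\setminus\{\one\}.
\end{equation}
\end{lemma}

\begin{proof}
The polynomial $\chi(t)=t\prod_{i=1}^{A-1}\big(\frac{i}{2A}-t\big)$ has simple zeros in $[0,\frac12)$, and $\chi'(0)>0$. So there is an $\epsilon>0$ with the following property. For $0<y\leq\epsilon$, all $A$ solutions of $\chi(t)=y$ lie in $(0,\frac12]$, and the smallest is comparable to $y$. After multiplying $\beta$ and $W$ by positive constants, we may assume $\beta\leq1$ and $R\leq\epsilon$.

Put $\omega=(1-\lambda)(\lambda-1+\beta)$ and
\[G(\zeta,\lambda)=W-\omega\prod_{i=1}^{A-1}\Big(\frac{i\beta}{2A}-\omega\Big)=\sum_{i=0}^{2A}g_i(\zeta)\lambda^{2A-i}.\]
The $g_i$ are trigonometric polynomials, $g_0=1$, and $G(\one,\lambda)=(1-\lambda)^{2A}$. For $\zeta\neq\one$ we have $G=\beta^A(R-\chi(\omega/\beta))$. The roots of $G(\zeta,\cdot)$ are therefore the numbers $\lambda=1-\xi$, where
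\[\xi^2-\beta\xi+\beta t=0\qquad\text{and}\qquad\chi(t)=R(\zeta).\]
For each such $t$ there are two cases.
\begin{itemize}
\item[Case 1:] If $4t>\beta$, the two values of $\lambda$ are complex conjugates with product $1-\beta+\beta t$. So $\beta/2\leq1-|\lambda|^2\leq\beta$.
\item[Case 2:] If $4t\leq\beta$, both values of $\xi$ lie in $(0,\beta)$, so $1-|\lambda|=\xi$. The larger one is at least $\beta/2$, and hence the smaller one lies in $[t,2t]$.
\end{itemize}
In both cases the two roots lie in $\D$, and the smaller value of $1-|\lambda|$ is comparable to $\min(\beta,t)$. Minimizing over $t$ gives
\begin{equation}\label{eq:roots}
\min\{1-|\lambda|\colon G(\zeta,\lambda)=0\}\approx\delta(\zeta).
\end{equation}

Now regard the $g_i$ as Laurent polynomials. Choose a monomial $\pi(z)$, with coefficient $1$, such that every $\pi g_i$ is a polynomial. Define
\[p(z,u)=\sum_{i=0}^{2A}g_i(z)\pi(z)^iu^i=\prod_{i=1}^{2A}(1-\Lambda_i(z)u).\]
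For $z=\zeta\in\T^N$, the $\Lambda_i$ are the roots of $G(\zeta,\cdot)$ multiplied by $\pi(\zeta)$. By Newton's identities, each power sum $\sum_i\Lambda_i^k$ is a polynomial in $z$. It is bounded by $2A$ on $\T^N$, and hence on $\D^N$. So for $z\in\D^N$, the Taylor series of $\sum_i(1-\Lambda_iu)^{-1}$ converges for $|u|<1$, which forces every $|\Lambda_i|\leq1$. Thus $p$ has no zeros in $\D^{N+1}$. Its only zero on $\T^{N+1}$ is $\one$.

Let $q$ be given by \eqref{eq:RS}, with $n$ the polydegree of $p$, and let $\phi=q/p$. For $\zeta\neq\one$, the roots of $q(\zeta,\cdot)$ are the points $\overline{\Lambda_i(\zeta)}\in\D$, and those of $p(\zeta,\cdot)$ lie outside $\overline\D$. Hence a common factor of $p$ and $q$ cannot involve $u$. Since $p(z,0)=1$, it is constant. So $S=\{\one\}$, and \eqref{eq:construct} follows from \eqref{eq:blaschke} and \eqref{eq:roots}.
\end{proof}

\subsection{One singular point}
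We now choose $R$ so that, after the point $\one$ is blown up, $R$ is small along a curve that meets the exceptional divisor to a prescribed order.

\begin{proposition}\label{prop:isolated}
Let $d\geq3$ and let $\p$ be rational with $1<\p\leq\frac{d+1}2$. There is an RIF on $\D^d$ with $S=\{\one\}$ and $\p_1=\dots=\p_d=\p$.
\end{proposition}

\begin{proof}
Put $N=d-1\geq2$ and $t=2(\p-1)\in(0,N]$. The integer $b=\lfloor1/t\rfloor+1$ satisfies $1<tb\leq N$, so $0<t-\frac1b\leq\frac{N-1}b$. Choose positive integers $a$ and $\ell$ with
\begin{equation}\label{eq:parameters}
t=\frac1b+\frac{(N-1)(a+1)}{\ell}.
\end{equation}
Then $\ell\geq(a+1)b$. On $\T^N\setminus\{\one\}$, define
\[\beta=\sum_{i=1}^N|1-\zeta_i|^2,\qquad\beta'=\sum_{i=2}^N|1-\zeta_i|^2,\qquad\vartheta=\frac{\Im\zeta_1\,\Im\zeta_2}{\beta},\]
and
\begin{equation}\label{eq:R}
R=(\Im\zeta_1-\vartheta^a)^{2b}+(\beta'/\beta)^\ell+\beta^\ell.
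\end{equation}
The function $R$ is positive and bounded, and $\beta^{2ab+\ell}R$ is a trigonometric polynomial. Let $\phi$ be the RIF given by Lemma \ref{lem:construct}.

We estimate $\mu\{R<\epsilon\}$ for small $\epsilon$. On this set both $\beta$ and $\beta'/\beta$ are small. So we can write
\[\zeta=(e^{ix},e^{ix\theta_2},\dots,e^{ix\theta_N}),\]
with $x\neq0$ and $(x,\theta)$ near the origin of $\R\times\R^{N-1}$. In these coordinates:
\begin{itemize}
\item $d\mu\approx|x|^{N-1}\,dx\,d\theta$;
\item $\beta/x^2$ is analytic and equals $1$ at the origin, and $\beta'/\beta\approx|\theta|^2$;
\item $\vartheta=\theta_2U(x,\theta)$, with $U$ analytic and $U(0,0)=1$.
\end{itemize}
Put $v=\sin x-\vartheta^a$. Since $\partial v/\partial x=1$ at the origin, $(v,\theta)$ is a local coordinate system, and
\[|x|\approx|v+\theta_2^aU^a|.\]
In particular, $\beta^\ell\lesssim v^{2\ell}+|\theta|^{2\ell}$. As $\ell\geq b$, it follows that $R\approx v^{2b}+|\theta|^{2\ell}$.

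Up to constant factors in $\epsilon$, the set $\{R<\epsilon\}$ is therefore the box $|v|<\epsilon^{1/(2b)}$, $|\theta|<\epsilon^{1/(2\ell)}$. Since $a/\ell<1/b$, we have $|x|\lesssim\epsilon^{a/(2\ell)}$ on this box. For small $\epsilon$, the reverse inequality holds on the part where $|\theta_2|>\frac12\epsilon^{1/(2\ell)}$. Hence, by \eqref{eq:parameters},
\[\mu\{R<\epsilon\}\approx\epsilon^{\frac1{2b}}\cdot\epsilon^{\frac{N-1}{2\ell}}\cdot\epsilon^{\frac{a(N-1)}{2\ell}}=\epsilon^{t/2}.\]
Also $\mu\{\beta<\epsilon\}\approx\epsilon^{N/2}\leq\epsilon^{t/2}$, so $\mu\{\delta<\epsilon\}\approx\epsilon^{t/2}$. Thus $\delta^{1-s}$ is integrable exactly when $s-1<t/2$, and \eqref{eq:construct} gives $\p_d=\p$. By Corollary \ref{cor:equal}, all the indices equal $\p$.
\end{proof}

\subsection{Two extremal variables}
Two-variable RIFs only produce the indices $1+1/K$. To obtain the other values with $|I(\phi)|=2$, we need a third variable.

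\begin{proposition}\label{prop:two}
Let $\p$ be rational with $1<\p\leq\frac32$. There is an RIF on $\D^3$ with $\p_1=\p_2=\p<\p_3$.
\end{proposition}

\begin{proof}
Let $\psi$ be as in \eqref{eq:psi}. If $\p=\frac32$, take $z_3\psi(z_1,z_2)$. Otherwise put $t=2(\p-1)\in(0,1)$. Choose an integer $b>1/t$, and integers $c\geq1$ and $h\geq2$ with $c/h=(1-t)/(t-1/b)$. Equivalently,
\begin{equation}\label{eq:t}
t=\frac{h+c/b}{h+c}.
\end{equation}
For $(\zeta_1,w)\in\T^2$, write $x=|1-\zeta_1|$ and $y=|1-w|$, and define
\[\beta=y^2+x^{2h-2},\qquad R=\beta\big((y^2/\beta)^b+x^{2c}\big).\]
Lemma \ref{lem:construct} applies with $A=b$, and $\delta\approx R$ because $R\lesssim\beta$. Let $\Phi$ be the resulting RIF on $\D^3$, and define the RIF
\[\phi(z)=\Phi(z_1,\psi(z_1,z_2),z_3).\]

For $\zeta_1\neq1$, the map $\zeta_2\mapsto w=\psi(\zeta_1,\zeta_2)$ is a diffeomorphism of $\T$. Its inverse is $\zeta_2=\frac{(2-\zeta_1)w+\zeta_1}{w+2\zeta_1-1}$, which has Jacobian
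\[\mathcal J(\zeta_1,w)=\frac{2|1-\zeta_1|^2}{|w+2\zeta_1-1|^2}.\]
By the chain rule,
\begin{equation}\label{eq:chain}
\int|\partial_2\phi|^s\,d\mu=\int|\partial_2\Phi|^s\mathcal J^{1-s}\,d\mu,\qquad\int|\partial_3\phi|^s\,d\mu=\int|\partial_3\Phi|^s\mathcal J\,d\mu.
\end{equation}

Let $s=1+\sigma$, with $1/b<2\sigma<1$. Note that $t$ lies in this range for $2\sigma$. Both weights in \eqref{eq:chain} are integrable, since $\int\mathcal J\,d\mu=1$ and $\int\mathcal J^{1-s}\,d\mu=\int|\partial_2\psi|^s\,d\mu$. The gradient of $\Phi$ is bounded when $(\zeta_1,w)$ stays away from $(1,1)$, and near that point $\mathcal J\approx x^2$. Finally, $1+|\partial_2\Phi|\approx1+|\partial_3\Phi|$ by Corollary \ref{cor:equal}. So by \eqref{eq:construct}, the two integrals in \eqref{eq:chain} converge if and only if
\begin{equation}\label{eq:twoint}
\int_0^1\!\!\int_0^1x^{-2\sigma}R^{-\sigma}\,dy\,dx\qquad\text{and}\qquad\int_0^1\!\!\int_0^1x^2R^{-\sigma}\,dy\,dx
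\end{equation}
converge, respectively.

Where $y\geq x^{h-1}$ we have $R\approx y^2$, and this region contributes a finite amount to both integrals. Where $y=x^{h-1}\theta$ with $0\leq\theta\leq1$, we have $R\approx x^{2h-2}(\theta^{2b}+x^{2c})$. Since $2b\sigma>1$,
\[\int_0^{x^{h-1}}R^{-\sigma}\,dy\approx x^{(h-1)(1-2\sigma)+c/b-2c\sigma}=x^{(h+c)(t-2\sigma)+2\sigma-1},\]
where we used \eqref{eq:t}. So the first integral in \eqref{eq:twoint} converges exactly when $2\sigma<t$. The second still converges when $2\sigma$ is slightly larger than $t$. Thus $\p_2=\p<\p_3$. In particular $\phi$ is singular, and by Corollary \ref{cor:necessary} its smallest index is attained at least twice. This forces $\p_1=\p$.
\end{proof}

\subsection{The classification}
\begin{theorem}\label{thm:class}
Let $d\geq3$, let $I\subseteq\{1,\dots,d\}$, and let $\p\in\R$. There is a singular RIF $\phi$ on $\D^d$ with $\p^*=\p$ and $I(\phi)=I$ if and only if $\p$ is rational and $1<\p\leq\frac{|I|+1}2$. When $|I|=d$, we can take $S$ to be a single point.
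\end{theorem}

\begin{proof}
Necessity is Corollary \ref{cor:necessary}. Conversely, the inequalities force $|I|\geq2$, and we may assume $I=\{1,\dots,m\}$. If $m\geq3$, take the $m$-variable RIF of Proposition \ref{prop:isolated}. If $m=2$, take the three-variable RIF of Proposition \ref{prop:two}. In either case, multiply it by the product of the unused variables. This leaves the existing indices unchanged, and $D_j\equiv1$ for each new variable.
\end{proof}

\section{Examples}\label{sec:examples}
\subsection{The inequalities are sharp}
For $\psi$ in \eqref{eq:psi} and $J=\{1\}$, we have $p_J=2-z_2$, so \eqref{eq:pointwise} reads
\[|\partial_2\psi|\leq\frac{3}{|2-\zeta_2|^2}\,\big(1+|\partial_1\psi|\big).\]
For $\zeta_2\neq1$, the equation $u\psi(u,\zeta_2)=-1$ has the two solutions $u=1$ and $u=\frac{2-\zeta_2}{2\zeta_2-1}$. Since $\partial_2\psi(1,\zeta_2)=0$, the identity \eqref{eq:identity} shows that equality holds along the curve $\zeta_1=\frac{2-\zeta_2}{2\zeta_2-1}$. This curve runs into the singularity.

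Theorem \ref{thm:dim} is also sharp for each $0\leq m\leq d-2$. The RIF with denominator $(d-m)-z_1-\dots-z_{d-m}$, viewed on $\D^d$, is singular along an $m$-dimensional torus. By \cite[Section 2.1]{BPS22}, its critical index is $\frac{d+1-m}2$.

\subsection{An isolated singularity of index $17/10$}
Take $N=2$, $a=b=1$, and $\ell=5$ in \eqref{eq:R}, so that $t=\frac75$. We obtain an RIF on $\D^3$ with one singular point. Its three first derivatives lie in $L^\p$ exactly when $\p<\frac{17}{10}$. By Theorem \ref{thm:higher}, its six second derivatives lie in $L^\p$ exactly when $\p<\frac{17}{20}$.

\subsection{Coordinate circles}
By \eqref{eq:Dk}, the functions $D_j$ add when RIFs are multiplied. Hence
\[\psi(z_1,z_2)\,\psi(z_2,z_3)\,\psi(z_3,z_1)\]
has $\p_1=\p_2=\p_3=\frac32$. Its singular set contains coordinate circles, so \eqref{eq:equal} fails. Thus pointwise comparability is strictly stronger than equal integrability. Finally, $z_3\psi(z_1,z_2)$ has $\p^*=\frac32$ and bounded $z_3$-derivative, so the hypothesis on coordinate circles cannot be dropped from Theorem \ref{thm:higher}.

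\begin{thebibliography}{BKPS24}

\bibitem[Ber20]{Ber} L. Bergqvist, Rational inner functions and their Dirichlet type norms, arXiv:2011.13651.

\bibitem[BKT26]{BKT} A. Beslikas, L. Krajina, and P. Torkinejad Ziarati, The Dirichlet space of the bidisc contains no singular rational inner functions, arXiv:2611.40078.

\bibitem[BKPS21]{BKPS} K. Bickel, G. Knese, J.E. Pascoe, and A. Sola, Local theory of stable polynomials and bounded rational functions of several variables, arXiv:2109.07507.

\bibitem[BKPS24]{BKPS2} K. Bickel, G. Knese, J.E. Pascoe, and A. Sola, Stable polynomials and admissible numerators in product domains, arXiv:2406.13014.

\bibitem[BPS18]{BPS18} K. Bickel, J.E. Pascoe, and A. Sola, Derivatives of rational inner functions: geometry of singularities and integrability at the boundary, Proc. London Math. Soc. \textbf{116} (2018), 281--329.

\bibitem[BPS20]{BPS20} K. Bickel, J.E. Pascoe, and A. Sola, Level curve portraits of rational inner functions, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{21} (2020), 449--494; arXiv:1803.04666.

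\bibitem[BPS22]{BPS22} K. Bickel, J.E. Pascoe, and A. Sola, Singularities of rational inner functions in higher dimensions, Amer. J. Math. \textbf{144} (2022), 1115--1157; arXiv:1906.10913.

\bibitem[BM97]{BM} E. Bierstone and P.D. Milman, Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant, Invent. Math. \textbf{128} (1997), 207--302.

\bibitem[Cla72]{Cla} D.N. Clark, One dimensional perturbations of restricted shifts, J. Analyse Math. \textbf{25} (1972), 169--191.

\bibitem[Hir64]{Hir} H. Hironaka, Resolution of singularities of an algebraic variety over a field of characteristic zero, I, II, Ann. of Math. (2) \textbf{79} (1964), 109--326.

\bibitem[Kne24]{Kne} G. Knese, Boundary local integrability of rational functions in two variables, arXiv:2404.05042.

\bibitem[Kra26]{Kra} L. Krajina, Higher-dimensional singularities of rational inner functions, arXiv:2609.26805.

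\bibitem[Rud69]{Rud} W. Rudin, \emph{Function theory in polydiscs}, W.A. Benjamin, New York--Amsterdam, 1969.

\bibitem[Sol22]{Sol} A. Sola, A note on polydegree $(n,1)$ rational inner functions, slice matrices, and singularities, arXiv:2207.08961.

\end{thebibliography}
\end{document}
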